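\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hc}{\mathcal{H}_{\mathcal C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ekin}{E_{\rm kin}}
\newcommand{\epot}{E_{\rm pot}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\prf}{\noindent{\bf Proof.} }
\newcommand{\prfe}{\hspace*{\fill}$\Box$\medskip}

\begin{document}

\title{Sharp control of the spatial shift in the stability of
steady states in galactic dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Isotropic steady states of the Vlasov-Poisson system which decrease with the
particle energy are stable against general perturbations, up to an
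undetermined shift in space. We estimate this shift for all times. Its
velocity relative to the center of mass is of the order of the energy-Casimir
distance of the data from the steady state, and we find the optimal constant.
Up to a remainder which grows essentially like $t^{2/3}$, the perturbed galaxy
follows a path whose velocity has finite total variation. We also show that
the shift is necessary even if momentum and center of mass vanish.
This answers a question of {\sc G.~Rein}.
\end{abstract}

\section{Introduction}

A galaxy in which collisions and relativistic effects play no role is
described by the Vlasov-Poisson system
\begin{gather}
\partial_t f+v\cdot\partial_x f-\partial_x U\cdot\partial_v f=0,\\
\Delta U=4\pi\rho,\quad \lim_{|x|\to\infty}U(t,x)=0,\\
\rho(t,x)=\int f(t,x,v)\,dv
\end{gather}
for its phase space density $f(t,x,v)\ge0$, its spatial density $\rho$, and
its potential $U$, where $x,v\in\R^3$. We are concerned with steady states
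$f_0$ which are decreasing functions of the particle energy
\begin{equation}\label{parten}
E=E(x,v):=\tfrac12|v|^2+U_0(x)
\end{equation}
and vanish for $E\ge E_0$, where $E_0<0$.

{\sc G.~Rein} \cite[Thm.~4]{R} proved that such a state is stable against
perturbations without symmetry if it is the unique minimizer of an
energy-Casimir functional. Perturbations are measured by
\begin{equation}\label{ddef}
d(f,f_0):=\iint\bigl[Q(f)-Q(f_0)+(E-E_0)(f-f_0)\bigr]\,dv\,dx,
\end{equation}
where $Q$ is the Casimir function, and by the $L^2$ distance of the fields.
The conclusion is that for every $t\ge0$ some translate
$f^a(t,x,v):=f(t,x+a,v)$ is close to $f_0$. The proof is by compactness and
gives no information on $a$. Final remark (a) of \cite{R} leaves open whether
$a$ can be controlled, and whether it can be omitted if
\begin{equation}\label{centmass}
\iint v\,f(0)\,dv\,dx=\iint x\,f(0)\,dv\,dx=0 .
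\end{equation}
The possible obstruction, which goes back to {\sc Y.-H.~Wan} \cite{Wa}, is
that the galaxy may lose a little mass and recoil.

We answer both questions. Let $M$ be the mass of $f_0$, let
$v_e:=\sqrt{2|E_0|}$ be the escape speed at its surface, let $\bar v$ be the
velocity of the center of mass of $f$, and let $d_0:=d(f(0),f_0)$ be small.
In the situation of \cite{R} we construct a shift $a(t)$ with
\begin{equation}\label{intro1}
|\dot a(t)-\bar v|\le(1+\epsilon)\,\frac{d_0}{M v_e},\quad t\ge0 .
\end{equation}
For a smooth perturbation supported in $\{f_0>0\}$ the right hand side is
quadratic in the amplitude, while $\bar v$ is in general linear. Moreover,
$a=b+c$ where
\begin{equation}\label{intro2}
\operatorname{Var}_{[0,\infty[}\dot b\le Cd_0,\qquad
|c(t)-c(s)|\le Cd_0\,\omega(|t-s|),
\end{equation}
$\operatorname{Var}$ denotes the total variation, and
\begin{equation}\label{omega}
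\omega(\tau):=(2+\tau)^{2/3}\ln^{1/3}(2+\tau).
\end{equation}
One may think of $b$ as the effect of stars which pass by or escape, and of
$c$ as the reflex motion caused by bound ones. In particular, the perturbed
galaxy has a terminal velocity. We compute this velocity to first order for
perturbations by unbound stars. It follows that the constant $1/(Mv_e)$ is
optimal for every steady state, even under (\ref{centmass}), so that the shift
cannot be omitted. The exponent $2/3$ is optimal for our shift as well.

Let us relate this to the work which followed \cite{R}. The class of
minimizers was enlarged in \cite{GR}. {\sc M.~Lemou, F.~M\'ehats}, and
{\sc P.~Rapha\"el} \cite{LMR} proved stability against bounded perturbations
for all compactly supported isotropic steady states with a continuous profile
which has a negative derivative below $E_0$, whether or not they are
minimizers. Their result was made quantitative in \cite{Le}. None of these
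theorems estimates the growth of the shift. Our results hold for the whole
class of \cite{LMR}, which contains the King models and the polytropes
$(E_0-E)_+^k$ with $0<k<7/2$, and the only hypothesis on the classical data is
that $d_0$ be small. In this generality $d_0$ in (\ref{intro1}) is replaced by
a comparable quantity $D$ which takes into account the change of the Casimir
functionals. The stability estimate itself is derived from a coercivity result
of \cite{LMR}; what is new is the description of the shift.

In Section~2 we state our assumptions and collect properties of $d$.
Section~3 bounds the mass and energy outside the galaxy with the sharp
constant, which leads to (\ref{intro1}). The estimates (\ref{intro2}) are of a
dynamical nature. They rest on the convexity in time of the mean distance of
the stars from the galaxy, which holds for free motion but is spoiled by
gravitating clusters of any size. In Section~4 we introduce a convex
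functional which does not see the internal forces of such clusters. The
stability theorem is proved in Section~5, and the last section treats the
recoil and the optimality of our estimates.

Several ideas are borrowed from other fields. Convex functions adapted to
clusters were introduced into $N$-body scattering by {\sc G.~M.~Graf}
\cite{Gr}, cf.\ also \cite{De}. Our functional is a variant of sum-of-norms
clustering, and for a quadratic cost the fusion criterion in
Lemma~\ref{cluster}~(c) is known, cf.\ \cite{CGR,DM}. The exponent $2/3$ is
familiar from the Newtonian $N$-body problem \cite{MS}, and a bound on the
total variation of the velocities of hard spheres is given in \cite{Se}.
The dispersion argument in Lemma~\ref{escape} is in the spirit of \cite{BD}.

\section{Preliminaries}

For $f=f(x,v)$ let $\rho_f:=\int f\,dv$, $U_f:=-\rho_f\ast|\cdot|^{-1}$, and
\[
\ekin(f):=\frac12\iint|v|^2f,\qquad
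\epot(f):=-\frac1{8\pi}\|\nabla U_f\|_2^2 .
\]
The nonincreasing rearrangement of $f\ge0$ on $]0,\infty[$ is denoted by
$f^\ast$. By a solution we mean a classical one with
$0\le f(0)\in C^1_c(\R^6)$. It exists globally \cite{P}, its characteristic
flow $(X,V)(t,z)$, $z\in\R^6$, preserves Lebesgue measure, and $f^\ast$,
energy, and momentum are conserved.

\smallskip\noindent
{\bf Assumptions on $Q$ and $f_0$:}
\begin{itemize}
\item[(A1)] $Q\in C^1([0,\infty[)\cap C^2(]0,\infty[)$, $Q(0)=Q'(0)=0$, and
$Q''>0$.
\item[(A2)] $\liminf_{f\to\infty}f^{-p}Q(f)>0$ for some $p>9/7$.
\item[(A3)] $f_0\ne0$ is continuous, compactly supported, and spherically
symmetric. With $U_0:=U_{f_0}$ and some $E_0<0$,
\[
f_0=\phi(E),\qquad \phi(e):=(Q')^{-1}\bigl((E_0-e)_+\bigr).
\]
\end{itemize}
The minimizers in \cite[Thm.~3]{R} satisfy these assumptions. So do the steady
states of \cite{LMR}: their profile determines $Q$ on the range of $f_0$, and
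$Q$ can be extended to satisfy (A1), (A2). The potential $U_0\in C^2_b$ is
radially increasing. If $R_0$ is the radius of $\supp\rho_{f_0}$, then
$U_0=-M/|x|$ for $|x|\ge R_0$, and $E_0=-M/R_0$.

Let $\Hc(f):=\ekin(f)+\epot(f)+\iint Q(f)$ and
$\cL(f):=\Hc(f)-E_0\iint f$. These functionals are conserved and translation
invariant, and
\begin{equation}\label{d-d}
\cL(f)-\cL(f_0)=d(f,f_0)-\frac1{8\pi}\|\nabla U_f-\nabla U_0\|_2^2 .
\end{equation}
We also put $A:=\|f_0\|_\infty+1$ and
\[
\cN(h):=\iint\bigl[(1+|v|^2)|h|+|h|^p\bigr],\qquad
\sigma(f):=\int_0^\infty s^{-1/3}\bigl|\min(f^\ast,A)-f_0^\ast\bigr|\,ds .
\]
The quantity $\sigma$ is conserved and vanishes on rearrangements of $f_0$.
Constants $C>0$ depend on $Q$ and $f_0$ and may vary from one place to the
next.

\begin{lemma}\label{interp}
Let $q:=(5p-3)/(3p-1)\in\,]6/5,5/3[$. Then
\[
\|\rho_h\|_q^q\le C\cN(h),\qquad \|\nabla U_h\|_2^2\le C\cN(h)^{5/3}.
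\]
If $|h|\le A$ and $\cN(h)\le1$, then $\|U_h\|_\infty\le C\cN(h)^{3/5}$.
\end{lemma}

\prf
The first estimate follows by splitting the $v$-integral at an optimal radius.
It gives $\int|\rho_h|^{6/5}\le C\cN(h)$, and the Hardy-Littlewood-Sobolev
inequality yields the second one. If $|h|\le A$, the same splitting gives
$\|\rho_h\|_{5/3}\le C\cN(h)^{3/5}$, and
$\|U_h\|_\infty\le C(\|\rho_h\|_1+\|\rho_h\|_{5/3})$.
\prfe

If $U=U_g$ with $0\le g\le A$ and $0<\cN(g)<\infty$, then
\[
\alpha_U(e):=\bigl|\{\tfrac12|v|^2+U<e\}\bigr|
=\frac{8\pi\sqrt2}{3}\int(e-U)_+^{3/2}dx
\]
is an increasing $C^1$ bijection from $[\min U,0[$ onto $[0,\infty[$, cf.\
\cite[Sect.~2.1]{LMR}. We denote its inverse by $e_U$ and write $\alpha_0,e_0$
if $U=U_0$. Clearly $f_0^\ast=\phi\circ e_0$ and
$|e_U-e_0|\le\|U-U_0\|_\infty$.

\begin{lemma}\label{dprop}
Let $f\ge0$ be integrable.
\begin{itemize}
\item[{\rm(a)}] $d(f,f_0)\ge0$, and $\cN(f-f_0)\to0$ as $d(f,f_0)\to0$.
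\item[{\rm(b)}] If $d(f,f_0)\le1$, then
$\|f-f_0\|_1^2+\sigma(f)^2\le C\,d(f,f_0)$.
\item[{\rm(c)}] If $0\le g\le f$, then
$|\sigma(f)-\sigma(g)|\le C\|f-g\|_1^{2/3}$.
\end{itemize}
\end{lemma}

\prf
The integrand in (\ref{ddef}) equals
\[
j:=Q(f)-Q(f_0)-Q'(f_0)(f-f_0)+(E-E_0)_+f\ge0 .
\]
Outside the compact set $\Omega:=\{E\le E_0/2\}$ we have $f_0=0$ and
$(1+|v|^2)f+f^p\le Cj$. On $\Omega$, strict convexity and (A2) give
$|f-f_0|+|f-f_0|^p\le\eta+C_\eta j$ for every $\eta>0$. This proves (a).

For $\theta\in\R$ the function $u\mapsto Q(u)+(E-E_0-\theta)u$, $u\ge0$, is
minimal at $u=\phi(E-\theta)$. Using this for $\theta=0$ and for
$\theta=\pm\lambda$ we get $j\ge\pm\lambda\,(f-\phi(E\mp\lambda))$. Hence for
$0<\lambda\le1$,
\[
\lambda\iint_\Omega|f-f_0|\le d(f,f_0)+\lambda\int_{U_0(0)}^{E_0/2}
\bigl[\phi(e-\lambda)-\phi(e+\lambda)\bigr]\alpha_0'(e)\,de
\le d(f,f_0)+C\lambda^2 ,
\]
because $\phi$ is monotone and $\alpha_0'$ is bounded on this interval.
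The choice $\lambda^2=d(f,f_0)$ gives the $L^1$ estimate.

Next let $u_0:=\|f_0\|_\infty/4$ and $\chi(u):=(\min(u,A)-u_0)_+$. Since $Q''$
has a positive lower bound on $[u_0,A]$, we have
$|\chi(f)-\chi(f_0)|^2\le Cj$. Choose $s_0>0$ with $f_0^\ast\ge2u_0$ on
$]0,s_0[$. On this interval
$|\min(f^\ast,A)-f_0^\ast|\le2|\chi(f^\ast)-\chi(f_0^\ast)|$, and $s^{-1/3}$ is
square integrable. Rearrangement is a contraction in $L^1$ and in $L^2$, so
\[
\sigma(f)\le C\|\chi(f)-\chi(f_0)\|_2+s_0^{-1/3}\|f-f_0\|_1\le C\,d(f,f_0)^{1/2}.
\]
For (c) note that $\min(f^\ast,A)-\min(g^\ast,A)$ takes values in $[0,A]$ and
has integral at most $\|f-g\|_1$.
\prfe

\section{Lower bounds near the steady state}

For potentials $U=U_g$ as above let
\[
\cJ(U):=\int_0^\infty e_U(s)f_0^\ast(s)\,ds+\frac1{8\pi}\|\nabla U\|_2^2,
\]
so that $\cJ(U_0)=\ekin(f_0)+\epot(f_0)$. We use the following result
\cite[Prop.~3.1]{LMR}, written in our units: {\em There are $c_0,\eta_0>0$ such
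that $\|U-U_0\|_\infty+\|\nabla U-\nabla U_0\|_2<\eta_0$ implies}
\begin{equation}\label{coerc}
\cJ(U)-\cJ(U_0)\ge c_0\|\nabla U(\cdot+y)-\nabla U_0\|_2^2
\quad\mbox{\em for some }y\in\R^3 .
\end{equation}

\begin{lemma}\label{bounded}
If $0\le g\le A$ and $\cN(g-f_0)$ is sufficiently small, then for some
$y\in\R^3$,
\[
\cL(g)-\cL(f_0)\ge\frac{c_0}2\|\nabla U_{g^y}-\nabla U_0\|_2^2-C\sigma(g)^2 .
\]
\end{lemma}

\prf
By Lemma~\ref{interp} we may assume that (\ref{coerc}) applies to $U_g$ and
that $\gamma:=\|U_g-U_0\|_\infty\le\min(1,|E_0|/8)$. Let $U:=U_{g^y}$ and
$\beta:=\|\nabla U-\nabla U_0\|_2$. Since $e_U=e_{U_g}$, we have
$|e_U-e_0|\le\gamma$. By the bathtub principle,
\[
\ekin(g)+\epot(g)=\iint\bigl(\tfrac12|v|^2+U_g\bigr)g
+\frac1{8\pi}\|\nabla U_g\|_2^2
\ge\cJ(U_g)+\int_0^\infty e_U\,(g^\ast-f_0^\ast)\,ds .
\]
Moreover, $Q(g^\ast)-Q(f_0^\ast)\ge(E_0-e_0)_+(g^\ast-f_0^\ast)$. Thus
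\[
\cL(g)-\cL(f_0)\ge c_0\beta^2+\int_0^\infty
\bigl[(e_0-E_0)_+\,g^\ast+(e_U-e_0)(g^\ast-f_0^\ast)\bigr]\,ds .
\]
For $s\ge s_1:=\alpha_0(E_0/2)$ the integrand is nonnegative. It remains to
show that
\begin{equation}\label{ediff}
|e_U(s)-e_0(s)|\le C\beta s^{-1/3},\quad 0<s<s_1,
\end{equation}
for then the integral is at least $-C\beta\sigma(g)$.

Let $e:=e_U(s)$, so that $e<E_0/4$. The measure of the set
$S:=\{U<e\}\cup\{U_0<e\}$ is bounded by a constant. By the inequalities of
H\"older and Sobolev, $\|U-U_0\|_{L^{3/2}(S)}+\|U-U_0\|_{L^3(S)}\le C\beta$.
Since $\alpha_U(e)^{2/3}$ is a multiple of $\|(e-U)_+\|_{3/2}$, the numbers
$r:=s^{2/3}$ and $r':=\alpha_0(e)^{2/3}$ satisfy $|r-r'|\le C\beta$.
The function $\alpha_0^{2/3}$ is convex, so its inverse $\Gamma$ on
$[0,\infty[$ is concave. Also $\Gamma(r)-\Gamma(0)\le C\sqrt r$, because
$U_0(x)\le U_0(0)+C|x|^2$. Therefore
\[
\bigl|\max(e,U_0(0))-e_0(s)\bigr|=|\Gamma(r')-\Gamma(r)|
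\le\frac{\Gamma(r)-\Gamma(0)}{r}\,|r-r'|\le C\beta s^{-1/3}.
\]
Finally, suppose that $\kappa:=U_0(0)-e>0$. On $\{U<e\}$ both $\kappa$ and
$e-U$ are at most $U_0-U$, so $\kappa^{3/2}s\le C\beta^3$. As
$\kappa\le\gamma\le1$, we get $\kappa\le\sqrt\kappa\le C\beta s^{-1/3}$, and
(\ref{ediff}) follows.
\prfe

We say that {\em case} (M) holds if $\iint f=M$ and $f_0$ minimizes $\Hc$ among
the nonnegative functions of mass $M$ with finite kinetic energy and Casimir
functional. This is the situation of \cite{R}, without uniqueness.

\begin{lemma}\label{tail}
There exist $\eta,C_0>0$ such that the following holds for $f\ge0$ with
$d(f,f_0)\le\eta$ and $\Delta:=\cL(f)-\cL(f_0)+C_0\sigma(f)^2$.
\begin{itemize}
\item[{\rm(a)}] For some $y\in\R^3$,
$d(f^y,f_0)+\|\nabla U_{f^y}-\nabla U_0\|_2^2\le C\Delta$.
\item[{\rm(b)}] $\cN(1_{\{|x|>2R_0\}}f)\le C\Delta$, and
\[
\iint_{|x|>2R_0}(E-E_0)f\le(1+o(1))\,\Delta\quad\mbox{as }d(f,f_0)\to0 .
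\]
\end{itemize}
In case {\rm(M)} part {\rm(b)} also holds with $\Delta:=\cL(f)-\cL(f_0)$.
\end{lemma}

\prf
Let $g:=1_{\{|x|\le2R_0\}}\min(f,A)$ and $h:=f-g$. Both $h$ and $|g-f_0|$ are
bounded by $|f-f_0|$, so $\cN(h)+\cN(g-f_0)=o(1)$. By Lemma~\ref{interp},
\[
\cL(f)-\cL(g)=I+\iint(U_g-U_0)h+\epot(h)=I+o(1)\,\cN(h),
\]
where $I:=\iint[Q(f)-Q(g)+(E-E_0)h]$. For $|x|>2R_0$ the integrand of $I$ is
$Q(h)+(E-E_0)h$, and $E-E_0\ge\frac12|v|^2+\frac12|E_0|$. Where $|x|\le2R_0$
and $h>0$, it is at least
\[
Q(A+h)-Q(A)-Q'(A-1)h+\tfrac12|v|^2h ,
\]
since $E_0-U_0\le E_0-U_0(0)=Q'(A-1)$. By (A1) and (A2) it follows that
\[
\cN(h)\le CI,\qquad \iint_{|x|>2R_0}(E-E_0)f\le I .
\]
Lemma~\ref{dprop}~(c) gives $\sigma(g)^2\le2\sigma(f)^2+o(1)\cN(h)$. With
Lemma~\ref{bounded} and a suitable $C_0$ we obtain
\[
\Delta\ge\frac{c_0}2\|\nabla U_{g^y}-\nabla U_0\|_2^2+(1-o(1))\,I .
\]
This proves (b). Part (a) follows from $\|\nabla U_h\|_2^2\le C\cN(h)$ and
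(\ref{d-d}).

In case (M) let $\lambda:=M/\iint g=1+O(\|h\|_1)$, so that
$\cL(\lambda g)\ge\cL(f_0)$. Uniformly for $1\le\theta\le\lambda$,
\[
\frac d{d\theta}\cL(\theta g)
=\iint\bigl(Q'(\theta g)+\tfrac12|v|^2+\theta U_g-E_0\bigr)g
=\iint(Q'(f_0)+E-E_0)f_0+o(1),
\]
and the last integral vanishes. Hence $\cL(g)\ge\cL(f_0)-o(1)\cN(h)$, and
$\cL(f)-\cL(f_0)\ge(1-o(1))I$.
\prfe

\section{Clusters and convexity}

Let $\mu$ be a finite measure on $\R^6$ and $\ell>0$. We denote by $\cK_\ell$
the set of all functions
\[
Y(z)=\int B(z,z')\,d\mu(z')
\]
where $B$ is measurable with values in $\R^3$, $B(z,z')=-B(z',z)$, and
$|B|\le\ell$. This set is convex and weakly compact in $L^2(\mu;\R^3)$, and
its elements satisfy $|Y|\le\ell\mu(\R^6)$. Let $\Lambda\in C^2(\R^3)$ be
Lipschitz with $0\le D^2\Lambda\le\ell^{-1}I$ and $\Lambda(x)\to\infty$ as
$|x|\to\infty$. For bounded measurable $X:\R^6\to\R^3$ we define
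\[
G(X):=\min_{y\in\R^3,\ Y\in\cK_\ell}\int\Lambda(X-y-Y)\,d\mu .
\]
The minimum exists by weak lower semicontinuity. A prime on a function
indicates evaluation at $z'$.

\begin{lemma}\label{cluster}
For every $X$ there is a bounded function $P:\R^6\to\R^3$ such that:
\begin{itemize}
\item[{\rm(a)}] $G(\tilde X)\ge G(X)+\int P\cdot(\tilde X-X)\,d\mu$ for all
bounded $\tilde X$.
\item[{\rm(b)}] $|P-P'|\le|X-X'|/\ell$ for almost all $(z,z')$.
\item[{\rm(c)}] $P$ is a.~e.\ constant on each measurable set $S$ with
$\diam X(S)\le\ell\mu(S)$.
\end{itemize}
\end{lemma}

\prf
Let $(y,Y)$ be a minimizer, $B$ a kernel for $Y$, and
$P:=\nabla\Lambda(X-y-Y)$. Then $\int P\,d\mu=0$, and $Y$ maximizes
$\int P\cdot Y\,d\mu$ over $\cK_\ell$. Together with the convexity of $\Lambda$
this gives (a). Since
$\int P\cdot Y\,d\mu=\frac12\iint(P-P')\cdot B\,d\mu\,d\mu'$, the maximality
means that
\begin{equation}\label{kkt}
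B(z,z')\cdot(P-P')=\ell\,|P-P'|\quad\mbox{a.~e.}
\end{equation}
Writing $P-P'=(P-P'')-(P'-P'')$ with $P'':=P(z'')$, we deduce from
(\ref{kkt}) and $|B|\le\ell$ that
\begin{equation}\label{mono}
\bigl(B(z,z'')-B(z',z'')\bigr)\cdot(P-P')\ge0\quad\mbox{a.~e.}
\end{equation}
Hence $(Y-Y')\cdot(P-P')\ge0$. The bounds on $D^2\Lambda$ imply
\begin{equation}\label{coco}
\ell\,|P-P'|^2\le(P-P')\cdot(X-X')-(P-P')\cdot(Y-Y'),
\end{equation}
and (b) follows. To prove (c) we integrate (\ref{coco}) over $S\times S$.
By (\ref{mono}) we may drop the points $z''\notin S$ from the integral defining
$Y-Y'$. Antisymmetry and (\ref{kkt}) then give
\begin{align*}
\int_S\!\int_S(P-P')\cdot(Y-Y')\,d\mu\,d\mu'
&\ge2\mu(S)\int_S\!\int_SP\cdot B(z,z')\,d\mu\,d\mu'\\
&=\ell\mu(S)\int_S\!\int_S|P-P'|\,d\mu\,d\mu' .
\end{align*}
If $\diam X(S)\le\ell\mu(S)$, the integral of the right hand side of
(\ref{coco}) is therefore nonpositive.
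\prfe

We will use $G$ with a different $\ell$ on each time scale. The next lemma
combines the resulting estimates; $\omega$ is defined in (\ref{omega}).

\begin{lemma}\label{almost}
Let $\Phi:[0,\infty[\to\R$ have Lipschitz constant $L$, and assume that for
$0\le t_1<t_2<t_3$,
\begin{equation}\label{three}
\Phi(t_2)\le\frac{t_3-t_2}{t_3-t_1}\Phi(t_1)+\frac{t_2-t_1}{t_3-t_1}\Phi(t_3)
+L\,\omega(t_3-t_1).
\end{equation}
Then $\Phi=\beta+\gamma$, where $\beta$ is convex, $|\dot\beta|\le L$, and
$|\gamma(t)-\gamma(s)|\le CL\,\omega(|t-s|)$.
\end{lemma}

\prf
Let $[s,t]_\Phi$ denote the difference quotient, and let $s<t\le u$,
$\tau:=t-s$. We apply (\ref{three}) to the points $s,t_j,t_{j+1}$, where
$t_j:=\min(s+2^j\tau,u)$, as long as $t_j<u$. Since
$\omega(\lambda\tau)\le C\lambda^{3/4}\omega(\tau)$ for $\lambda\ge1$,
\begin{equation}\label{slope}
[s,t]_\Phi\le[s,u]_\Phi+L\sum_{j\ge0}\frac{\omega(2^{j+1}\tau)}{2^j\tau}
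\le[s,u]_\Phi+CL\,\frac{\omega(\tau)}\tau .
\end{equation}
In the same way, $[s,t]_\Phi\ge[u,t]_\Phi-CL\,\omega(\tau)/\tau$ for
$0\le u\le s$.

Let $\beta$ be the greatest convex minorant of $\Phi$ and
$\gamma:=\Phi-\beta\ge0$. Since $|\Phi(t)-\Phi(0)|\le Lt$, we have
$\gamma(0)=0$ and $|\dot\beta|\le L$. On a component $]u_1,u_2[$ of
$\{\gamma>0\}$ the function $\beta$ is affine, so there $\gamma$ satisfies the
same two inequalities as $\Phi$. Let $u_1\le s<t\le u_2$. Then
$[u_1,t]_\gamma\ge0$. If $u_2<\infty$, then $[s,u_2]_\gamma\le0$. If
$u_2=\infty$, then $\liminf_{u\to\infty}[s,u]_\gamma=0$, since otherwise
$\beta$ could be increased. In both cases
$|\gamma(t)-\gamma(s)|\le CL\,\omega(\tau)$. For general $s<t$ there is a zero
of $\gamma$ in $[s,t]$, unless both lie in one component. Comparison with the
nearest zeros then bounds $\gamma(s)$ and $\gamma(t)$ by $CL\,\omega(\tau)$.
\prfe

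\section{Dynamical stability}

For a solution $f$ let $M_f:=\iint f$, $\bar v:=M_f^{-1}\iint vf$, and
\[
d_0:=d(f(0),f_0),\qquad D:=d_0+C_0\,\sigma(f(0))^2 .
\]
In case (M) we put $D:=d_0$ instead. By Lemma~\ref{dprop},
$d_0\le D\le Cd_0$ if $d_0\le1$. Note that $D=d_0$ also if $f(0)$ is a
rearrangement of $f_0$. From now on constants may depend on the number
$\epsilon$ below.

\begin{theorem}\label{main}
Assume {\rm(A1)--(A3)}. For every $\epsilon>0$ there exist $\delta,C>0$ such
that for every solution with $d_0<\delta$ there is a function
$a\in C^1([0,\infty[;\R^3)$ with the following properties.
\begin{itemize}
\item[{\rm(a)}] $|a(0)|^2\le Cd_0$, and for all $t\ge0$,
\[
d(f^{a(t)}(t),f_0)+\frac1{8\pi}\|\nabla U_{f^{a(t)}(t)}-\nabla U_0\|_2^2
\le Cd_0 .
\]
\item[{\rm(b)}] For all $t\ge0$,
\[
|\dot a(t)-\bar v|\le(1+\epsilon)\,\frac{D}{Mv_e}.
\]
\item[{\rm(c)}] $a=b+c$ with Lipschitz functions $b,c$ which satisfy
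{\rm(\ref{intro2})}. In particular, there is a vector $V_\infty$ such that
\[
\frac{a(t)-a(s)}{t-s}\to V_\infty\quad\mbox{as }s\to\infty\mbox{ and }t-s\to\infty .
\]
\end{itemize}
\end{theorem}

\prf
Below $o(1)$ refers to $d_0\to0$ and is uniform in $t$.

{\em Construction of the shift.}
By (\ref{d-d}) the function $t\mapsto\inf_y d(f^y(t),f_0)$ is continuous, and
the conserved quantity $\Delta$ of Lemma~\ref{tail} is at most $Cd_0$. As long
as the infimum is less than $\eta$, it is at most $Cd_0$ by that lemma. For
small $\delta$ it therefore never reaches $\eta$, and for every $t\ge0$ there
is a vector $y_t$ with
\[
d(f^{y_t}(t),f_0)+\|\nabla U_{f^{y_t}(t)}-\nabla U_0\|_2^2\le Cd_0 .
\]

Fix $R\ge3R_0$ with $(1-R_0/R)^{-1/2}<1+\epsilon/2$. Let $\Theta$ be a smooth
radial function on $\R^3$ which equals $|x|^2/2$ for $|x|\le R$, and whose
second radial derivative decreases from $1$ to $0$ on $[R,2R]$ and vanishes
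beyond. Then $0\le D^2\Theta\le I$, $|\nabla\Theta|\le2R$, and
$D^2\Theta(x)\to0$ as $|x|\to\infty$. Consider the convex function
$y\mapsto\int\Theta(x-y)\rho(t,x)\,dx$. By Lemma~\ref{dprop}~(b), for
$|y-y_t|\le R_0$ its gradient is $M(y-y_t)+O(\sqrt{d_0})$ and its Hessian is at
least $\frac M2I$. It thus has a unique minimum point $a(t)$, and
$|a(t)-y_t|\le C\sqrt{d_0}$. At $t=0$ this argument also applies with $0$ in
place of $y_t$. Since $D^2U_0\in L^2$, the field estimate in (a) follows, and
(\ref{d-d}) gives the rest of (a). We have
\begin{equation}\label{center}
\int\nabla\Theta(x-a(t))\,\rho(t,x)\,dx=0,
\end{equation}
and $a\in C^1$ by the implicit function theorem.

{\em Proof of {\rm(b)}.}
Let $E^a:=E(x-a(t),v)$. Lemma~\ref{tail}~(b), applied to $f^{a(t)}(t)$, gives
\begin{equation}\label{out}
\cN\bigl(1_{\{|x-a|>2R_0\}}f\bigr)\le Cd_0,\qquad
\iint_{|x-a|>2R_0}(E^a-E_0)f\le(1+o(1))D .
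\end{equation}
Differentiating (\ref{center}) we find $\iint D^2\Theta(x-a)(v-\dot a)f=0$,
that is,
\begin{equation}\label{mod}
M_f(\bar v-\dot a)=\iint\bigl(I-D^2\Theta(x-a)\bigr)(v-\dot a)f .
\end{equation}
The integrand vanishes for $|x-a|\le R$. For $|x-a|>R$,
\[
E^a-E_0\ge\tfrac12|v|^2+\tfrac12v_e^2(1-R_0/R)\ge v_e(1-R_0/R)^{1/2}|v| .
\]
Hence
\[
M_f|\bar v-\dot a|\le(1+\epsilon/2+o(1))\,D/v_e+CD\,|\dot a| .
\]
By Lemma~\ref{dprop}~(a), $M_f=M+o(1)$ and $\bar v=o(1)$. It follows first that
$\dot a=o(1)$, and then that (b) holds for small $\delta$.

{\em Proof of {\rm(c)}.}
Let $\kappa\in\R^3$ with $|\kappa|=1/2$, and define
\[
\Phi_\kappa(t):=\int(|x-a(t)|-R)_+\,\rho(t,x)\,dx
+\kappa\cdot\int(x-a(t))\,\rho(t,x)\,dx .
\]
The derivative of the second term is $M_f\,\kappa\cdot(\bar v-\dot a)$. By (b)
and (\ref{out}), $\Phi_\kappa$ has Lipschitz constant $Cd_0$. We will show that
it satisfies (\ref{three}) with $L=Cd_0$. Since
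$\Phi_\kappa-\Phi_{-\kappa}+2M_f\,\kappa\cdot a$ is an affine function of $t$,
Lemma~\ref{almost} then yields (c) for each component of $a$, with
$V_\infty:=\lim_{t\to\infty}\dot b(t)$.

Let $d\mu:=f(0,z)\,dz$. At a given time we call a particle $z$ inner if
$|X(t,z)-a(t)|\le R$ and outer otherwise. The corresponding masses satisfy
$\mu_{\rm in}\ge M/2$ and $\mu_{\rm out}\le Cd_0$. Let
$\lambda(x):=|x|+\kappa\cdot x$. By (\ref{center}) we may replace $x-a$ by
$x-a-\nabla\Theta(x-a)$ in the second term of $\Phi_\kappa$, so that
\begin{equation}\label{phiout}
\Phi_\kappa(t)=\int_{\rm outer}\lambda(X-a)\,d\mu+O(d_0).
\end{equation}
Translate the graph of $\sqrt{1+|x|^2}+\kappa\cdot x$ so that its lowest point
is the origin, call the resulting function $\Lambda_1$, and put
$\Lambda(x):=\ell\Lambda_1(x/\ell)$, where $\ell\ge\ell_0:=2+8R/M$. Then
$\Lambda\ge\Lambda(0)=0$ and $|\Lambda-\lambda|\le C\ell$, and Section~4
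applies. We write $G(t):=G(X(t,\cdot))$ and claim that
\begin{equation}\label{approx}
|G(t)-\Phi_\kappa(t)|\le Cd_0\,\ell .
\end{equation}
For the upper bound on $G$ let $y$ be the center of mass of the inner
particles. Let $B:=(X-X')/\mu_{\rm in}$ for pairs of inner particles and $B:=0$
otherwise. Then $|B|\le\ell$ and $X-y-Y=0$ for the inner particles, so the
bound follows from (\ref{phiout}). For the lower bound note that for all $y$
and $Y\in\cK_\ell$,
\begin{align*}
\int\Lambda(X-y-Y)\,d\mu\ge{}&\int_{\rm outer}\lambda(X-a)\,d\mu
+\mu_{\rm in}\bigl(\tfrac12|y-a|-C\ell\bigr)_+\\
&-\mu_{\rm out}\bigl(\tfrac32|y-a|+C\ell\bigr).
\end{align*}
As $\mu_{\rm in}\ge3\mu_{\rm out}$, the sum of the last two terms is at least
$-Cd_0\ell$. This proves (\ref{approx}).

Now fix $t>0$ and let $P$ belong to $X(t,\cdot)$ according to
Lemma~\ref{cluster}. By parts (a) and (b) of that lemma,
\begin{align}
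\liminf_{h\to0}\frac{G(t+h)-2G(t)+G(t-h)}{h^2}&\ge\int P\cdot\ddot X\,d\mu
\nonumber\\
&=-\frac12\iint(P-P')\cdot\frac{X-X'}{|X-X'|^3}\,d\mu\,d\mu'\nonumber\\
&\ge-\frac1{2\ell}\iint_{P\ne P'}\frac{d\mu\,d\mu'}{|X-X'|}.\label{second}
\end{align}
We estimate the last integral. Let $r_1:=M\ell/8\ge R$ and
$r_0:=\ell^{-q/(5q-6)}$. By Lemma~\ref{cluster}~(c), $P$ is constant on
$\{|X-a|\le2r_1\}$. So in a pair with $P\ne P'$ at least one particle is
outer, and both are outer if $|X-X'|<r_1$. The pairs with $|X-X'|\ge r_1$
therefore contribute at most $Cd_0/\ell$. By Young's inequality,
Lemma~\ref{interp}, and (\ref{out}), those with $|X-X'|<\min(r_0,r_1)$
contribute at most
\[
Cr_0^{5-6/q}\,\|1_{\{|x-a|>R\}}\rho\|_q^2\le Cd_0/\ell .
\]
The remaining pairs satisfy $r/2<|X-X'|\le r$ for one of at most $C\ln\ell$
dyadic numbers $r$. Given $r$, tile $\R^3$ by cubes $K$ of side $r$, and let
$K^\ast$ be the concentric cube of side $3r$. If $X\in K$, then
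$X'\in K^\ast$, and $\diam K^\ast\le6r$. By Lemma~\ref{cluster}~(c), pairs with
$P\ne P'$ occur only if $\int_{K^\ast}\rho<6r/\ell$. Their contribution is at
most
\[
\sum_K\frac2r\cdot\frac{6r}\ell\int_{K\cap\{|x-a|>R\}}\rho\,dx\le\frac{Cd_0}\ell .
\]
Altogether, the right hand side of (\ref{second}) is at least
$-Cd_0\ell^{-2}\ln\ell$. Since $G$ is continuous, the function
$G(t)+Cd_0t^2\ell^{-2}\ln\ell$ is convex. By (\ref{approx}), on an interval of
length $\tau$ the function $\Phi_\kappa$ exceeds its chord by at most
\[
Cd_0\bigl(\ell+\tau^2\ell^{-2}\ln\ell\bigr).
\]
The choice $\ell:=\ell_0\,\omega(\tau)$ gives (\ref{three}).
\prfe

Two shifts for which $\|f^a(t)-f_0\|_1<M$ differ by at most $2R_0$. Hence
$V_\infty$ depends neither on $\epsilon$ nor on the way the shift is chosen.

\section{Recoil and optimality}

We first show that an expanding cloud continues to expand, whatever the
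remaining mass does.

\begin{lemma}\label{escape}
Let $f$ be a solution with $M_f\le2M$ and $T\ge2^7$. Let $\psi\ge0$ be
transported by its characteristic flow, with
$\|\psi\|_1+\|\psi\|_\infty\le K$ and
$\supp\psi(T)\subset\{|x-Tv|\le T^{1/20}\}$. Then all particles of $\psi$,
except for a set of $\psi$-mass at most $CKT^{-1/10}$, satisfy
\[
|V(t)-V(T)|+|X(t)/t-V(T)|\le CT^{-4/5},\quad t\ge T .
\]
\end{lemma}

\prf
Let $d\nu:=\psi(0,z)\,dz$, and let $S_t$ be the set of particles of $\psi$ with
$|X(s)-sV(s)|\le s^{1/5}$ for all $s\in[T,t]$. For $\xi(t):=X(t)/t$ we have
$\dot\xi=(tV-X)/t^2$, so on $S_t$,
\begin{equation}\label{xi}
|\xi(t)-\xi(s)|\le2s^{-4/5},\quad T\le s\le t .
\end{equation}
It suffices to bound the mass of the particles which leave $S_t$ at some time.

Fix $y\in\R^3$ and $\lambda>0$, and put $s:=\lambda^{-5/4}$. By (\ref{xi}), the
particles in $S_t$ with $|\xi(t)-y|\le\lambda$ lie
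\begin{itemize}
\item at time $t$ in $\{|x-ty|\le t\lambda,\ |v-x/t|\le t^{-4/5}\}$ if $s\ge t$,
\item at time $s$ in $\{|x-sy|\le3s\lambda,\ |v-x/s|\le\lambda\}$ if
$T\le s\le t$,
\item at time $T$ in $\{|x-Ty|\le3T\lambda,\ |v-x/T|\le T^{-19/20}\}$ if
$s\le T$.
\end{itemize}
The flow preserves volume, so their mass is at most
$CK\min(1,\lambda^{9/4}+T^{3/20}\lambda^3)$. Integration against
$2\lambda^{-3}d\lambda$ gives
\[
\int_{S_t}\frac{d\nu}{|X(t)-x|^2}\le CKT^{1/10}t^{-2},\quad x\in\R^3 .
\]
Integrating this against $\rho(t,x)\,dx$ we obtain
$\int_{S_t}|\dot V(t)|\,d\nu\le CKT^{1/10}t^{-2}$.

Now $\frac d{dt}(X-tV)=-t\dot V$ and $T^{1/20}\le\frac12T^{1/5}$. A particle
which leaves at time $t_\ast$ therefore satisfies
$\int_T^{t_\ast}t^{4/5}|\dot V|\,dt\ge1/2$. The mass of all such particles is
at most
\[
2\int_T^\infty t^{4/5}\int_{S_t}|\dot V|\,d\nu\,dt\le CKT^{-1/10}.
\]
\prfe

We now add a small population of stars to the galaxy. Fix $\epsilon$ in
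Theorem~\ref{main}, and let $0\le\zeta\in C^1_c(\R^6)$ with $\iint\zeta=1$ and
$\supp\zeta\subset\{E>E_0/2\}$. For small $m>0$ let $f_m$ be the solution with
\begin{equation}\label{data}
f_m(0)=g_m+m\zeta,\qquad \supp g_m\subset\{E\le E_0/2\},\qquad
d(g_m,f_0)=o(m),
\end{equation}
where $0\le g_m\in C^1_c(\R^6)$; for example, $g_m$ may be a mollification of
$f_0$. From here on $o(\cdot)$ refers to $m\to0$. Let $a_m$, $\bar v_m$, and
$V_{\infty,m}$ belong to $f_m$. By Lemma~\ref{dprop}~(b), (c) we have
$\sigma(f_m(0))^2=o(m)$. Since $\iint Q(m\zeta)=o(m)$,
\begin{equation}\label{Dm}
D=d_0+o(m)=m\iint(E-E_0)\zeta+o(m).
\end{equation}
Let $\zeta_m(t)$ and $\zeta_0(t)$ be the transports of $\zeta$ by the
characteristic flows of $f_m$ and $f_0$. Locally uniformly in $t$, we have
$a_m\to0$ and hence $\nabla U_{f_m}\to\nabla U_0$ in $L^2$. By Duhamel's
formula,
\begin{equation}\label{finite}
\|\zeta_m(t)-\zeta_0(t)\|_1\le\int_0^t\!\iint
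|\nabla U_{f_m}-\nabla U_0|\,|\partial_v\zeta_0|\to0 ,
\end{equation}
again locally uniformly.

Suppose that at some time $0\le\psi\le\zeta_m(t)$ and that $\psi$ is supported
in $\{|x-a_m|>2R_0\}$. Then $f_m-m\psi\ge0$, and $|v|\le C(E^{a_m}-E_0)$ on
this set. From (\ref{out}), (\ref{mod}), (\ref{Dm}), and $\dot a_m=o(1)$ we
conclude that
\begin{multline}\label{key}
\Bigl|\frac Mm(\bar v_m-\dot a_m)-\iint\bigl(I-D^2\Theta(x-a_m)\bigr)v\,\psi\Bigr|\\
\le C\Bigl[\iint(E-E_0)\zeta-\iint(E^{a_m}-E_0)\psi\Bigr]+o(1),
\end{multline}
uniformly in $t$ and $\psi$. Thus a population which accounts for almost all of
$D$ determines the velocity of the galaxy.

Along an orbit in the potential $U_0$,
$\frac{d^2}{dt^2}\frac12|X|^2=|V|^2-X\cdot\nabla U_0\ge2E$, because
$x\cdot\nabla U_0\le-U_0$. Uniformly on compact subsets of $\{E>0\}$, $|X|$
therefore grows linearly and $|\dot V|\le Ct^{-2}$. It follows that
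$|X-tV|\le C\ln t$ for large $t$, and that $V(t,z)$ and $X(t,z)/t$ converge to
a limit $w(z)$. This limit is continuous in $z$, and $|w|^2=2E$.

\begin{theorem}\label{recoil}
If $\supp\zeta\subset\{E>0\}$, then the solutions with data {\rm(\ref{data})}
satisfy
\[
\lim_{T\to\infty}\ \limsup_{m\to0}\ \sup_{t\ge T}\
\Bigl|\frac Mm\bigl(\bar v_m-\dot a_m(t)\bigr)-\iint w\,\zeta\Bigr|=0 .
\]
In particular,
\[
V_{\infty,m}=\bar v_m-\frac mM\iint w\,\zeta+o(m).
\]
\end{theorem}

\prf
Let $T$ be so large that $\supp\zeta_0(T)\subset\{|x-Tv|\le T^{1/20}\}$.
We apply Lemma~\ref{escape} to the density which equals
$\min(\zeta_m(T),\zeta_0(T))$ at time $T$, remove the exceptional particles,
and call the rest $\psi(t)$. Then $\psi(t)\le\zeta_m(t)$, and by
(\ref{finite}),
\[
\|\psi(T)-\zeta_0(T)\|_1\le CT^{-1/10}+o(1).
\]
Constants may now depend on $\zeta$. On $\supp\zeta_0(T)$ the speed is bounded
from above and away from zero, independently of large $T$. For small $m$ the
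lemma and $\dot a_m=o(1)$ thus give $|x-a_m(t)|\ge t/C$ on $\supp\psi(t)$ for
all $t\ge T$. On this set $D^2\Theta(x-a_m)$ and $U_0(x-a_m)$ are small for
large $T$. By the lemma again, uniformly in $t\ge T$ the integrals
\[
\iint\bigl(I-D^2\Theta(x-a_m)\bigr)v\,\psi(t)\quad\mbox{and}\quad
\iint(E^{a_m}-E_0)\psi(t)
\]
differ from $\iint w\zeta$ and $\iint(\frac12|w|^2-E_0)\zeta$ by at most
$\eta_T+o(1)$, where $\eta_T\to0$ as $T\to\infty$. Since $\frac12|w|^2=E$, the
assertion follows from (\ref{key}).
\prfe

\begin{theorem}\label{optimal}
Assume {\rm(A1)--(A3)}.
\begin{itemize}
\item[{\rm(a)}] For every $\theta\in\,]0,1[$ there is a sequence of solutions
of mass $M$ which satisfy {\rm(\ref{centmass})}, whose data are supported in a
fixed compact set and converge uniformly to $f_0$, and for which $d_0\to0$,
$D/d_0\to1$, and
\[
|V_\infty|\ge\theta\,\frac{D}{Mv_e}>0 .
\]
Each of them satisfies $\|f(t)-f_0\|_1\ge M$ for all large $t$.
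\item[{\rm(b)}] If Theorem~{\rm\ref{main}~(c)} holds for the shift
{\rm(\ref{center})} with some function $\omega_1$ in place of $\omega$, then
$\liminf_{\tau\to\infty}\tau^{-2/3}\omega_1(\tau)>0$.
\end{itemize}
\end{theorem}

\prf
Choose $v_\ast$ with $E(0,v_\ast)=|E_0|$. At this point $|w|=v_e$ and
$E-E_0=v_e^2$. Let $\zeta$ be even in $x$ and supported so close to
$(0,v_\ast)$ that
\[
v_e\Bigl|\iint w\,\zeta\Bigr|>\theta\iint(E-E_0)\zeta .
\]
Since $d((1-m/M)f_0,f_0)=o(m)$, we can mollify $(1-m/M)f_0$ with a radial
kernel of radius less than $m$ to get a function $h_m$ with
$d(h_m,f_0)=o(m)$. Put
\[
g_m(x,v):=h_m(x,v+u_m),\qquad u_m:=\frac m{M-m}\iint v\,\zeta .
\]
Then $d(g_m,f_0)=d(h_m,f_0)+\frac12(M-m)|u_m|^2=o(m)$. The data (\ref{data})
have mass $M$ and satisfy (\ref{centmass}). The estimate for $V_\infty$
follows from Theorem~\ref{recoil} and (\ref{Dm}). As $|a(t)|\to\infty$,
Theorem~\ref{main}~(a) and Lemma~\ref{dprop}~(b) give the last claim in (a).

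For (b) let $\tau$ be large and define $r$ by $\tau=\pi r^{3/2}M^{-1/2}$. Then
$\tau$ is half the period of a circular orbit $X_\ast$ of radius $r$ in the
potential $U_0$. Given an integer $n$, we take $\zeta$ so concentrated that
$E<0$ on its support and all its orbits stay within distance $1$ of
$X_\ast(t)$ for $t\le(n+1)\tau$. For small $m$ we then have
$d_0\le2|E_0|m$. Using (\ref{key}) with $\psi:=\min(\zeta_m(t),\zeta_0(t))$ and
(\ref{finite}), we find that uniformly on this time interval
\begin{equation}\label{reflex}
\frac Mm(\bar v_m-\dot a_m(t))\to\dot Z(t),\qquad
Z(t):=\iint(x-\nabla\Theta(x))\,\zeta_0(t).
\end{equation}
Here $|Z-X_\ast|\le2R+1$. The second differences of $X_\ast$ with step $\tau$
have length $4r$. For large $\tau$ and small $m$, those of $a_m$ at the points
$\tau,2\tau,\dots,n\tau$ therefore have length at least $3rm/M$. The
corresponding second differences of $b$ have total length at most
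$\tau\operatorname{Var}\dot b\le Cm\tau$, and each one of $c$ has length at most
$Cm\,\omega_1(\tau)$. Thus $r\le C\tau/n+C\omega_1(\tau)$, with $C$ independent
of $\tau$ and $n$. It remains to let $n\to\infty$.
\prfe

\noindent
{\bf Final remarks}
\begin{itemize}
\item[(a)] If $\bar v=0$, then Theorem~\ref{main} and (\ref{d-d}) give the
unshifted estimate $d(f(t),f_0)\le C(d_0+d_0^2t^2)$. So the shift can be
ignored for $t\ll1/d_0$. The solutions in Theorem~\ref{optimal}~(a) leave a
fixed neighborhood of $f_0$ on the time scale $1/d_0$.
\item[(b)] We do not know whether the logarithm in $\omega$ can be removed.
It comes from the sum over dyadic scales in the estimate of (\ref{second}),
that is, from matter distributed along thin filaments. Moreover,
Theorem~\ref{optimal}~(b) concerns the shift defined by (\ref{center}), while
part (a) applies to every admissible shift.
\item[(c)] Theorem~\ref{main}~(c) asserts the convergence of the velocity
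averaged over long intervals. We make no claim about $\dot a(t)$ itself, since
by (\ref{reflex}) bound stars can make it oscillate for arbitrarily long times.
\item[(d)] Theorem~\ref{recoil} does not cover added stars with $E_0<E\le0$.
Whether such stars are eventually ejected remains open. The recoil which they
can cause is in any case limited by Theorem~\ref{main}~(b).
\end{itemize}

\end{document}
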